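\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\,{\rm d}}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{Steady planar flows: anomalous dissipation of all\\
non-steady data, and its removal by a change of variables}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
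{\footnotesize We study the vanishing diffusivity limit for a scalar advected by an
autonomous divergence-free field on $\T^2$. We construct a field, H\"older continuous of
every order $\alpha<1$, which anomalously dissipates every initial datum that is not a
steady state. This answers a question of Johansson and Sorella.

We also prove that anomalous dissipation cannot be read off the inviscid dynamics. Every
average-free field of class $C^\alpha$, $\alpha>1/2$, is conjugate to a nearby H\"older field
with no anomalous dissipation. The conjugacy is an area-preserving homeomorphism which puts
the bounded weak solutions of the two transport equations in bijection. Hence the
characterisation of dissipation anomalies conjectured by Bagnara, Boutros, De Lellis and
Mayboroda, and disproved by Pappalettera, cannot be repaired by any condition which is
invariant under such conjugacies.\par}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q49 (primary);
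76F25, 35B25, 35Q35 (secondary).}
\paragraph*{\small Keywords:}{\footnotesize passive scalar; anomalous dissipation; autonomous
planar flow; weak Sard property; vanishing diffusivity selection.}

{\footnotesize\tableofcontents}

\section{Introduction}\label{s:intro}

The subject of this paper is the limit $\ka\to0^+$ in the advection-diffusion equation, posed
on $\R_+\times\T^2$ with $\T^2=\R^2/\Z^2$:
\begin{equation}\label{eq:AD}
\begin{cases}
\partial_t\theta^\ka+v\cdot\nabla\theta^\ka=\ka\,\Delta\theta^\ka\\[1ex]
\theta^\ka_{|t=0}=\theta_0\,.
\end{cases}
\end{equation}
The unknown $\theta^\ka$ is a passive scalar, such as a temperature or a concentration, and
$\ka>0$ is its diffusivity. The velocity field does not depend on time, and derives from a
stream function $H\in C^1(\T^2)$:
\[
v=\nabla^\perp H:=(\partial_2H,-\partial_1H)\,.
\]
We denote by $Z(H):=\{\nabla H=0\}$ the critical set of $H$.

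For any $\theta_0\in L^2$, problem \eqref{eq:AD} has a unique solution in
$C^0_tL^2\cap L^2_{t,\rm loc}H^1$. It obeys the maximum principle and the energy balance
\begin{equation}\label{eq:energy}
\|\theta^\ka(T)\|_{L^2}^2+2\,D_\ka(T)=\|\theta_0\|_{L^2}^2\,,\qquad\text{where}\qquad
D_\ka(T):=\ka\int_0^T\|\nabla\theta^\ka\|_{L^2}^2\dd t\,.
\end{equation}
The datum $\theta_0$ is \emph{anomalous} on $[0,T]$ if $\limsup_{\ka\to0}D_\ka(T)>0$. We say
that $H$ \emph{allows a dissipation anomaly} if some datum is anomalous on some interval. By
linearity and \eqref{eq:energy}, the data which are not anomalous on $[0,T]$ form a closed
subspace of $L^2$. So it makes no difference to restrict this last definition to bounded data.

\subsection{On dissipation anomalies}

For $\ka=0$, equation \eqref{eq:AD} becomes the transport equation
\begin{equation}\label{eq:T}
\partial_t\theta+{\rm div}(\theta\,v)=0\,,\qquad\theta_{|t=0}=\theta_0\,.
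\end{equation}
We recall what is known about the relation between the two problems, with emphasis on
autonomous planar fields.

\subsubsection{Previous results}

Time-dependent H\"older fields with a dissipation anomaly were constructed by Drivas, Elgindi,
Iyer and Jeong \cite{DEIJ} and by Colombo, Crippa and Sorella \cite{CCS}. In the examples of
Armstrong and Vicol \cite{AV} and of Elgindi and Liss \cite{EL}, every non-constant smooth datum
is anomalous. For the related question of which solutions of \eqref{eq:T} arise in the limit,
see \cite{CCS} and \cite{HT}.

Autonomous planar fields are much more rigid, because trajectories stay in the level sets of
$H$. Alberti, Bianchini and Crippa \cite{ABC13}, \cite{ABC14} showed that uniqueness of bounded
solutions to \eqref{eq:T} is governed by a \emph{weak Sard property}. In the form used in
\cite{BBDM}, it reads
\begin{equation}\label{eq:Sard}
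H_\#\big(\mathbf 1_{Z(H)}\,\mc L^2\big)\ \perp\ \mc L^1\,.
\end{equation}
Property \eqref{eq:Sard} excludes dissipation anomalies, see \cite{Rowan} and \cite{BBDM}. In
the other direction, for each fixed $\alpha<1$, Johansson and Sorella \cite{JS} constructed an
autonomous field in $C^\alpha(\T^2)$ together with a smooth anomalous datum.

This led Bagnara, Boutros, De Lellis and Mayboroda to conjecture that $H\in C^1(\T^2)$ allows a
dissipation anomaly if and only if \eqref{eq:Sard} fails \cite[Conjecture 1.3]{BBDM}. The
conjecture was disproved by Pappalettera \cite{Pap}. For each $\alpha\in\,]0,1[\,$, he built a
compactly supported field in $C^\alpha(\R^2)$ which has neither the weak Sard property nor a
dissipation anomaly.

\subsubsection{Motivations}

These works leave two questions open.

The first one is about the \emph{set of anomalous data}. It can never contain all non-constant
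functions, since the steady state $\theta_0=H$ is not anomalous. Having observed this, Johansson
and Sorella asked whether there is a field for which every datum that is not a steady state is
anomalous \cite[Remark 1.2]{JS}.

The second one is whether the conjecture of \cite{BBDM} can be \emph{repaired}. A counterexample
shows that the failure of \eqref{eq:Sard} is not enough. One may still hope that a finer feature
of the inviscid dynamics singles out the anomalous fields. Natural candidates are the existence
of dissipative solutions to \eqref{eq:T}, or the way in which the measure of $Z(H)$ is
distributed along each streamline.

\subsection{Contents of the paper and overview of the results}\label{ss:overview}

We answer the first question positively and the second one negatively. Here are informal
versions of the results; the precise ones are in Section \ref{s:results}.

\begin{thm}\label{ti:all}
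There is an autonomous field $v=\nabla^\perp H$, belonging to $C^\alpha(\T^2)$ for all
$\alpha<1$, for which every $\theta_0\in L^2$ that is not a steady state of \eqref{eq:T} is
anomalous on $[0,1]$.
\end{thm}

\begin{thm}\label{ti:removal}
Let $H\in C^{1,\alpha}(\T^2)$ with $\alpha>1/2$. There is an area-preserving homeomorphism
$\Theta$ such that $H\circ\Theta$ has H\"older continuous gradient and allows no dissipation
anomaly. Moreover, $\theta\mapsto\theta\circ\Theta$ is a bijection between the bounded weak
solutions of the two transport equations.
\end{thm}

Both results come from one device. Take a small square, and wind a thin annulus near its boundary
a large whole number of times. The interior of the square does not move, and the inviscid
dynamics only undergoes a change of variables. However, the streams which enter and leave the
square now run side by side along a tight spiral. Diffusion passes the scalar from one to the
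other, as in a counter-current heat exchanger. In effect, the interior communicates with the
exterior by conduction only.

For Theorem \ref{ti:removal}, we insulate in this way most of the critical set, at all small
scales. Every vanishing diffusivity limit is then constant in time on the critical set, and such
a solution of \eqref{eq:T} conserves energy.

For Theorem \ref{ti:all}, we first build a flow whose critical set has positive measure along
almost every streamline, and for which the scalar is carried \emph{through} that set in the limit.
We then insulate the critical set, but only up to the threshold. Along a sequence of
diffusivities, a solution which does not dissipate must be both transported through the critical
set and constant in time on it. This forces the datum to be constant along streamlines.

Several ingredients are classical in spirit. The effect of transverse diffusion on a
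counter-current goes back to Taylor \cite{Taylor}. Estimating a drift through its stream function
is standard in homogenisation, see \cite{FP}. Limits of successive conjugations were introduced
by Anosov and Katok \cite{AK}, and critical sets of positive measure obtained from nested cells
appear in \cite{ABC13} and \cite{JS}. Beyond standard analysis, the proofs use two external
results, stated in Subsection \ref{ss:inviscid}.

\subsubsection*{Structure of the paper}

Section \ref{s:results} contains the precise statements. In Section \ref{s:tools} we collect the
tools: a duality estimate, two facts about \eqref{eq:T}, and the insulation lemma. Theorem
\ref{ti:removal} is proved in Section \ref{s:removal}. The flow which passes through its critical
set is built in Section \ref{s:flat}, and it is modified in Section \ref{s:all} to obtain Theorem
\ref{ti:all}.

\section{Statement of the main results}\label{s:results}

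We write $C^{2-}:=\bigcap_{\alpha<1}C^{1,\alpha}$. We also set
\[
g(y):=\cos(2\pi y)\qquad\text{and}\qquad\Sigma_t(x,y):=\big(x+t\,g'(y),\,y\big)\,,
\]
so that $\Sigma_t$ is the shear flow with stream function $g(y)$. Our first theorem determines
all the anomalous data of one field.

\begin{thm}\label{th:all}
There is a measure-preserving homeomorphism $\Phi^\sharp=(X^\sharp,Y^\sharp)$ of $\T^2$ such that
$H^\sharp:=g\circ Y^\sharp$ belongs to $C^{2-}(\T^2)$ and has the following property. For
$v=\nabla^\perp H^\sharp$, a datum $\theta_0\in L^2(\T^2)$ is anomalous on $[0,1]$ if and only if
it is not of the form $f\circ Y^\sharp$ with $f\in L^2(\T)$.

In particular, every datum which is not a steady state of \eqref{eq:T} is anomalous on $[0,1]$.
\end{thm}

\begin{rmk}
The curves $\{Y^\sharp=c\}$ are the connected components of the level sets of $H^\sharp$. Thus
the only data which escape the anomaly are those which are constant along streamlines. Dividing
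$H^\sharp$ by $T$ gives the same result on any prescribed interval $[0,T]$.
\end{rmk}

Next, we say what it means for two fields to have the same inviscid dynamics.

\begin{defi}\label{d:conj}
Two functions $H,\widetilde H\in C^1(\T^2)$ are \emph{conjugate} if $\widetilde H=H\circ\Theta$,
where $\Theta$ is a measure-preserving homeomorphism of $\T^2$ which restricts to a $C^\infty$
diffeomorphism, with Jacobian $1$, from $\T^2\setminus Z(\widetilde H)$ onto
$\T^2\setminus Z(H)$.
\end{defi}

This is an equivalence relation, and it preserves the measure appearing in \eqref{eq:Sard}. By
Proposition \ref{p:conj} below, it also preserves the whole set of bounded weak solutions to
\eqref{eq:T}. We always choose the representative of such a solution which is weakly continuous
in time. We call it \emph{frozen} if $\theta(t)=\theta_0$ a.e.\ on $Z(H)$, for all $t$.

\begin{thm}\label{th:removal}
Let $1/2<\alpha<1$, $\,0<\beta<(2\alpha-1)/(2-\alpha)$ and $\delta>0$. Every
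$H\in C^{1,\alpha}(\T^2)$ is conjugate to a function $\widetilde H$, with
$\|\widetilde H-H\|_{C^{1,\beta}}\leq\delta$, which allows no dissipation anomaly. If
$H\in C^{2-}$, one can take $\widetilde H\in C^{2-}$.

Moreover, for $v=\nabla^\perp\widetilde H$ and any $\theta_0\in L^\infty$, equation \eqref{eq:T}
has a unique frozen solution $\theta$, and $\theta^\ka(t)\to\theta(t)$ in $L^2$ as $\ka\to0$, for
all $t\geq0$.
\end{thm}

So every $H\in C^{1,\alpha}$, $\alpha>1/2$, which violates \eqref{eq:Sard} yields a counterexample
to the conjecture of \cite{BBDM}. The two theorems also have the following consequence.

\begin{cor}\label{c:norepair}
Let $\mc P$ be a property of functions in $C^1(\T^2)$ which is invariant under conjugacy. If
$\mc P$ implies a dissipation anomaly, then no function in $C^{1,\alpha}$ with $\alpha>1/2$ has
property $\mc P$. Furthermore, no invariant property characterises the stream functions which
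allow a dissipation anomaly, not even within $C^{2-}$.
\end{cor}

Our last result shows that, even without an anomaly, the inviscid dynamics does not determine
which solution is selected.

\begin{thm}\label{th:flat}
There is a measure-preserving homeomorphism $\Phi=(X,Y)$ of $\T^2$ such that
$H^\flat:=g\circ Y$ belongs to $C^{2-}$, is conjugate to $H^\sharp$, and allows no dissipation
anomaly. For $v=\nabla^\perp H^\flat$, any $\theta_0\in L^2$ and any $t\geq0$, one has
\[
\theta^\ka(t)\longrightarrow\theta_0\circ\Phi^{-1}\circ\Sigma_{-t}\circ\Phi
\qquad\text{in }L^2\,,\quad\text{as }\ka\to0\,.
\]
This limit is constant in time on $Z(H^\flat)$ only if $\theta_0$ is a function of $Y$.
\end{thm}

\begin{rmk}
Apply Theorem \ref{th:removal} to $H^\sharp$. We obtain three conjugate functions in $C^{2-}$.
The first one dissipates all non-steady data. The other two dissipate none, and they select
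different solutions of what is, up to a change of variables, the same transport equation.
\end{rmk}

\begin{rmk}
We do not know whether Theorem \ref{th:removal} has an analogue for $\alpha\leq1/2$. Nor do we
know whether every function violating \eqref{eq:Sard} is conjugate to one which allows an anomaly.
\end{rmk}

\section{Tools}\label{s:tools}

We use the bracket $\{f,h\}:=\partial_1f\,\partial_2h-\partial_2f\,\partial_1h$, so that
$v\cdot\nabla f=\{f,H\}$. It is preserved by maps with Jacobian $1$, and $\int f\{h,k\}$ is
invariant under cyclic permutations of $f,h,k$. All squares are closed, with sides parallel to
the axes. We set $\Q:=[-1/2,1/2]^2$, and $aQ$ is the square concentric with $Q$ and $a$ times as
large.

\subsection{A duality estimate}

By \eqref{eq:energy} and weak lower semicontinuity of the norm, we have the following fact.

\begin{lemma}\label{l:weak}
Assume that $\theta^\ka(T)\rightharpoonup\theta(T)$ in $L^2$ as $\ka\to0$, with
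$\|\theta(T)\|_{L^2}=\|\theta_0\|_{L^2}$. Then the convergence is strong, and $D_\ka(T)\to0$.
\end{lemma}

We will identify weak limits by testing against solutions of a nearby transport equation.

\begin{lemma}\label{l:dual}
Let $H'\in C^1(\T^2)$, and let $\varphi\in C^1([0,T]\times\T^2)$ solve
$\partial_t\varphi+\{\varphi,H'\}=0$. Then, for $t\in[0,T]$,
\[
\left|\int\theta^\ka(t)\varphi(t)-\int\theta_0\,\varphi(0)\right|\leq\sqrt{T D_\ka(T)}\;
\sup_{[0,T]}\left(\frac{\|(H-H')\nabla\varphi\|_{L^2}}{\sqrt\ka}
+\sqrt\ka\,\|\nabla\varphi\|_{L^2}\right).
\]
\end{lemma}

\begin{proof}
We compute
\[
\frac{\rm d}{{\rm d}t}\int\theta^\ka\varphi
=\int\theta^\ka\{\varphi,H-H'\}-\ka\int\nabla\theta^\ka\cdot\nabla\varphi
=\int(H-H')\{\theta^\ka,\varphi\}-\ka\int\nabla\theta^\ka\cdot\nabla\varphi\,.
\]
It remains to use the Cauchy--Schwarz inequality, which also gives
\begin{equation}\label{eq:CS}
\int_0^T\|\nabla\theta^\ka\|_{L^2}\dd t\leq\sqrt{T D_\ka(T)/\ka}\,.\qedhere
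\end{equation}
\end{proof}

\subsection{The transport equation}\label{ss:inviscid}

We need two known results. The first one is the superposition principle
\cite[Theorem 8.2.1]{AGS}; the case of the torus follows by embedding it in a Euclidean space.

\begin{thm}\label{th:super}
Let $\theta\geq0$ be a bounded weak solution of \eqref{eq:T} on $[0,T]$. There is a finite measure
$\mathbb P$ on $C^0([0,T];\T^2)$, concentrated on integral curves of $v$, whose marginal at each
time $t$ is $\theta(t)\mc L^2$.
\end{thm}

Conversely, the marginals of any finite measure on integral curves solve the continuity equation.
The second result describes generic level sets \cite[Theorem 2.5]{ABC13}.

\begin{thm}\label{th:ABC}
Let $f:\R^2\to\R$ be Lipschitz and compactly supported. For a.e.\ $h$, every connected component
of $\{f=h\}$ which is not a point is a simple closed curve. It has an injective Lipschitz
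parametrisation $c$, defined on a circle, such that $\nabla f(c)\neq0$ and
$c'=\nabla^\perp f(c)/|\nabla f(c)|$ almost everywhere.
\end{thm}

We also recall two consequences of the coarea formula, valid for any $H\in C^1(\T^2)$:
\begin{equation}\label{eq:coarea}
\mc H^1\big(Z(H)\cap\{H=h\}\big)=0\ \text{ for a.e. }h\,,\qquad
\big|H^{-1}(\mc N)\setminus Z(H)\big|=0\ \text{ if }|\mc N|=0\,.
\end{equation}

\begin{prop}\label{p:conj}
Let $\widetilde H=H\circ\Theta$ be as in Definition \ref{d:conj}. A function $\theta$ is a bounded
weak solution of \eqref{eq:T} for $v=\nabla^\perp H$ if and only if $\theta\circ\Theta$ is one for
$\widetilde v=\nabla^\perp\widetilde H$.
\end{prop}

\begin{proof}
By symmetry, one implication is enough. Adding a constant, we may assume $\theta\geq0$. Let
$\mathbb P$ be given by Theorem \ref{th:super}. Since $\Theta$ preserves the measure, it suffices
to show that $\widetilde\gamma:=\Theta^{-1}\circ\gamma$ is an integral curve of $\widetilde v$ for
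$\mathbb P$-a.e.\ $\gamma$.

Note that $H$ is constant along $\gamma$. Let $\mc N$ be a Borel null set containing all $h$ such
that $\mc H^1(Z(\widetilde H)\cap\{\widetilde H=h\})>0$. By \eqref{eq:coarea}, $\mathbb P$-a.e.\
curve spends zero time in $H^{-1}(\mc N)\setminus Z(H)$. So a.e.\ curve with $H(\gamma)\in\mc N$
is a constant point of $Z(H)$, and then $\widetilde\gamma$ is a constant point of
$Z(\widetilde H)$.

Suppose now that $H(\gamma)\notin\mc N$. On the relatively open set
$U:=\{t:\gamma(t)\notin Z(H)\}$, the chain rule gives
$\widetilde\gamma'=\widetilde v(\widetilde\gamma)$. The image of $[0,T]\setminus U$ under
$\widetilde\gamma$ has zero length. As $\widetilde\gamma$ is continuous, we get, for $s<t$,
\[
{\rm dist}\big(\widetilde\gamma(s),\widetilde\gamma(t)\big)\leq
\mc H^1\big(\widetilde\gamma([s,t])\big)\leq\int_{U\cap[s,t]}|\widetilde v(\widetilde\gamma)|\,.
\]
Hence $\widetilde\gamma$ is Lipschitz, and $\widetilde\gamma'=0=\widetilde v(\widetilde\gamma)$
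a.e.\ outside $U$.
\end{proof}

The next statement is close to the analysis of \cite{ABC14}. We include its proof.

\begin{prop}\label{p:frozen}
Let $H\in C^1(\T^2)$ and $\theta_0\in L^\infty$. Equation \eqref{eq:T} has at most one frozen
solution, and such a solution has constant $L^2$ norm.
\end{prop}

\begin{proof}
Write $Z=Z(H)$ and fix $T>0$. We claim that, for a.e.\ $z\notin Z$, at most one integral curve
$\gamma$ on $[0,T]$ starts from $z$ and spends zero time in $Z$.

Lift $H$ to $\R^2$, and cut it off outside a ball which contains all integral curves issued from
$\Q$ up to time $T$. By Theorem \ref{th:ABC} and \eqref{eq:coarea}, for a.e.\ $z\notin Z$ we can
write $\gamma=c\circ\sigma$. Here $c$ is a periodic parametrisation which depends only on $z$, and
$\sigma$ is a continuous real function with $\sigma(0)=0$. On $U:=\{t:\gamma(t)\notin Z\}$, the
function $\sigma$ is $C^1$ and $\sigma'=|v(c(\sigma))|>0$. The set $\sigma([0,T]\setminus U)$ is
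negligible, because $v\circ c$ vanishes on it.

It follows that $\sigma$ is non-decreasing. Indeed, suppose that $s<t$ and $\sigma(s)>\sigma(t)$,
and pick an intermediate value outside $\sigma([0,T]\setminus U)$. At the last time in $[s,t]$ at
which this value is attained we have $\sigma'>0$, which is absurd. We can therefore change
variables on $U$, and we find
\[
t=\big|U\cap[0,t]\big|=\int_0^{\sigma(t)}\frac{{\rm d}s}{|v(c(s))|}\,.
\]
This determines $\sigma(t)$ and proves the claim.

Let now $\theta\geq0$ be frozen. Then $\theta\,\mathbf 1_{Z^c}$ also solves the transport equation,
and the curves given by Theorem \ref{th:super} spend zero time in $Z$. Taking first
$\theta\equiv1$, the claim yields maps $S_t:z\mapsto\gamma(t)$ which preserve the Lebesgue measure
on $Z^c$. They are injective outside a null set, by the claim applied to $-H$. For a general
$\theta$, the claim gives $\theta(t)\mc L^2=(S_t)_\#(\theta_0\mc L^2)$ on $Z^c$. Thus
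$\theta(t)\circ S_t=\theta_0$ on $Z^c$, while $\theta(t)=\theta_0$ on $Z$. These formulas extend to
signed solutions by adding a constant, and they imply both assertions.
\end{proof}

\subsection{An insulation lemma}

From now on $\eps=1/m$, where $m\geq20$ is an integer. We set $A(\eps):=e^{C_*/\eps}$, with $C_*$
a sufficiently large absolute constant.

\begin{lemma}\label{l:twist}
Let $Q$ be a square of side $r$, and let $N\geq1$ be an integer. There exist:
\begin{itemize}
\item an open annulus $\mc A_Q\subset Q\setminus(1-\eps)Q$, with $|\mc A_Q|\leq\eps r^2$;
\item a smooth diffeomorphism $W_Q$ with Jacobian $1$, equal to the identity outside a compact
subset of $\mc A_Q$;
\item a function $\chi_Q\in C^\infty_c({\rm int}\,Q;[0,1])$, equal to $1$ on $(1-\eps)Q$, with
$\nabla\chi_Q$ supported in $\mc A_Q$;
\end{itemize}
such that
\begin{equation}\label{eq:W}
\|DW_Q\|_{L^\infty}\leq A(\eps)N\,,\qquad\|D^2W_Q\|_{L^\infty}\leq A(\eps)\frac{N^2}{r}\,,\qquad
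\|\nabla\chi_Q\|_{L^2}\leq\frac{C}{\sqrt\eps}\,,
\end{equation}
with $C$ absolute, and such that, for all $G\in C^1(Q)$ and $\theta\in H^1(Q)$,
\begin{equation}\label{eq:ins}
\left|\int_Q\theta\,\{\chi_Q,G\circ W_Q\}\right|\leq\frac{A(\eps)}{N}\,
\|\nabla G\|_{L^\infty(Q)}\,\|\nabla\theta\|_{L^1(Q)}\,.
\end{equation}
\end{lemma}

We call $W_Q$ the \emph{twist} of $Q$ with parameters $(\eps,N)$.

\begin{proof}
By scaling, we may assume $Q=\Q$. Define
\[
K(x,y):=\big((2x)^{2m}+(2y)^{2m}\big)^{1/m}\,,\qquad\mc A_Q:=\{1-\eps<K<1\}\,.
\]
We have $\{K\leq1\}\subset\Q$, and $K\leq2^\eps(1-\eps)^2\leq1-\eps$ on $(1-\eps)\Q$. On
$\mc A_Q$, we have $|D^jK|\leq Cm^{j-1}$ for $j=1,2,3$. Since $K$ is homogeneous of degree $2$,
the area of $\{K\leq k\}$ is $Pk$ for some $P\in[1/2,1]$. Hence $|\mc A_Q|\leq\eps$, and all
non-trivial orbits of the flow $\phi_s$ of $\nabla^\perp K$ have period $P$. By periodicity and
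Gr\"onwall's lemma, the first and second derivatives of $(s,z)\mapsto\phi_s(z)$ are bounded by
$e^{Cm}$ on $\R\times\mc A_Q$.

Fix smooth functions $a_0,\chi_0:\R\to[0,1]$, equal to $0$ near $]-\infty,0]$ and to $1$ near
$[1,+\infty[\,$, with $a_0'=1$ near the support of $\chi_0'$. Set
\[
a(k):=NP\,a_0\Big(\frac{1-k}\eps\Big),\qquad W_Q(z):=\phi_{a(K(z))}(z)\,,\qquad
\chi_Q:=\chi_0\Big(\frac{1-K}\eps\Big).
\]
The map $W_Q$ is the time-one map of a Hamiltonian which is a function of $K$, so it has Jacobian
$1$. It is the identity where $a(K)\in\{0,NP\}$. The bounds \eqref{eq:W} follow at once.

To prove \eqref{eq:ins}, we use the coordinates $z=\phi_s(\sqrt k/2,0)$ on $\mc A_Q$, with
$s\in\R/P\Z$. In them, the area element is ${\rm d}k\dd s$ and $\{f,K\}=\partial_sf$. We may
assume that $G(0)=0$. We may also assume that $\theta$ has zero mean on $\Q$, since the bracket in
\eqref{eq:ins} has zero integral. Put $G^W:=G\circ W_Q$, that is, $G^W(k,s)=G(k,s+a(k))$. On the
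support of $\nabla\chi_Q$ we have $a'=-NP/\eps$, and
\[
\partial_sG^W=\frac1{a'}\Big(\partial_kG^W-(\partial_kG)\circ W_Q\Big).
\]
As $\{\chi_Q,G^W\}=-\partial_k\chi_Q\,\partial_sG^W$, an integration by parts in $k$ gives
\[
\int\theta\,\{\chi_Q,G^W\}=-\frac{\eps}{NP}\iint\Big(\partial_k(\theta\,\partial_k\chi_Q)\,G^W
+\theta\,\partial_k\chi_Q\,(\partial_kG)\circ W_Q\Big)\dd k\dd s\,.
\]
The right-hand side is bounded by
$e^{Cm}N^{-1}\|\nabla G\|_{L^\infty}\big(\|\theta\|_{L^1}+\|\nabla\theta\|_{L^1}\big)$. We conclude
by the Poincar\'e inequality on $\Q$.
\end{proof}

\begin{cor}\label{c:flux}
Let $\mc S$ be a family of squares of side $r$ in $\T^2$ with disjoint interiors, and let $W_Q$ be
their twists with parameters $(\eps,N)$. Let $G\in C^1(\T^2)$ satisfy $|\nabla G|\leq\eta$ on $Q$
and $|H-G\circ W_Q|\leq\omega$ on $\mc A_Q$, for all $Q\in\mc S$. Then, for $t\in[0,T]$,
\begin{equation}\label{eq:flux}
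\sum_{Q\in\mc S}\left|\int\chi_Q\big(\theta^\ka(t)-\theta_0\big)\right|\leq
\left(\frac{A(\eps)\,\eta}{N\sqrt\ka}+C\,\frac{\ka+\omega}{r\sqrt{\eps\ka}}\right)
\sqrt{T D_\ka(T)}\,.
\end{equation}
\end{cor}

\begin{proof}
We write
\[
\frac{\rm d}{{\rm d}t}\int\chi_Q\theta^\ka=\int\theta^\ka\{\chi_Q,G\circ W_Q\}
+\int(H-G\circ W_Q)\{\theta^\ka,\chi_Q\}-\ka\int\nabla\theta^\ka\cdot\nabla\chi_Q\,.
\]
We apply Lemma \ref{l:twist} and sum over $Q$. There are at most $r^{-2}$ squares, so
$\sum_Q\|\nabla\theta^\ka\|_{L^2(Q)}\leq r^{-1}\|\nabla\theta^\ka\|_{L^2}$. The result follows
from \eqref{eq:CS}.
\end{proof}

\begin{rmk}\label{r:flux}
We will use the corollary as follows. Suppose that, along a sequence, $r$, $\eps$ and the
left-hand side of \eqref{eq:flux} tend to $0$, and that the indicator function of
$\bigcup_{\mc S}Q$ tends to $\mathbf 1_E$ in $L^2$. Let $z_Q$ be the centre of $Q$. For continuous
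$f$, we have $\sum_Qf(z_Q)\chi_Q\to f\mathbf 1_E$ in $L^2$. Therefore
$\theta^\ka(t)\rightharpoonup\theta_0$ in $L^2(E)$ along that sequence.
\end{rmk}

\section{Removal of the anomaly}\label{s:removal}

This section contains the proof of Theorem \ref{th:removal}. Constants $C$ may depend on $H$ and
$\alpha$, but not on the integers $n$ and $n_0$ introduced below.

\subsection{Construction of the change of variables}

Let $n_0$ be large. For $n\geq n_0$, set $w_n:=2^{-n^3}$ and $\eps_n:=n^{-2}$. Divide $\T^2$ into a
grid of squares of side $w_n$, and let $F_n$ be the union of their frames
$Q\setminus(1-\eps_n)Q$.

We define smooth diffeomorphisms $\Theta_n$ by induction, starting from $\Theta_{n_0-1}={\rm Id}$,
and we put $H_n:=H\circ\Theta_n$. Let $\mc S_n$ be the family of squares of the $n$-th grid which
meet $Z(H_{n-1})$ and are disjoint from $F_l$ for all $l$ with $\max(n_0,\sqrt n)\leq l<n$. The
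second condition keeps us from twisting again a region which has been distorted recently. Let $U_n$
be the union of these squares, and set
\[
\eta_n:=\sup_{U_n}|\nabla H_{n-1}|\,,\qquad
N_n:=1+\left\lfloor\frac{n\,A(\eps_n)\,\eta_n}{w_{n+2}}\right\rfloor,
\]
with $\eta_n=0$ if $U_n$ is empty. Let $W_n$ be the twist with parameters $(\eps_n,N_n)$ on each
$Q\in\mc S_n$, and the identity elsewhere. Finally, define $\Theta_n:=\Theta_{n-1}\circ W_n$.

\begin{lemma}\label{l:ind}
If $n_0$ is large enough, then for all $n\geq n_0$ and $Q\in\mc S_n$ we have
\[
\|D\Theta_{n-1}\|_{L^\infty(Q)}+[\nabla H_{n-1}]_{C^\alpha(Q)}\leq e^{Cn^2},\qquad
\eta_n\leq e^{Cn^2}w_n^\alpha\,,\qquad N_n\leq e^{Cn^2}w_n^{\alpha-1}\leq w_n^{-1}\,.
\]
\end{lemma}

\begin{proof}
Assume that $N_l\leq w_l^{-1}$ for $n_0\leq l<n$. By \eqref{eq:W}, the first and second derivatives
of $W_l$ are then bounded by $w_l^{-4}$, provided $n_0$ is large. On $Q\in\mc S_n$, all the maps
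$W_l$ with $\sqrt n\leq l<n$ are the identity. So $\Theta_{n-1}$ coincides on $Q$ with the
composition of the $W_l$ with $l<\sqrt n$. The first and second derivatives of this composition are
bounded by
\[
\prod_{l<\sqrt n}2\,w_l^{-8}\leq e^{Cn^2}\,.
\]
This gives the first estimate. The second one follows because $\nabla H_{n-1}$ vanishes at some
point of $Q$. For the third one, we use $A(\eps_n)\,w_n/w_{n+2}\leq e^{Cn^2}$. Finally,
$e^{Cn^2}w_n^\alpha\leq1$ for $n\geq n_0$ if $n_0$ is large, which closes the induction.
\end{proof}

\subsection{Convergence and regularity}

The function $f_n:=H_n-H_{n-1}$ is supported in the interiors of the squares of $\mc S_n$. On such
a square, $\nabla H_n={}^t(DW_Q)\,(\nabla H_{n-1})\circ W_Q$. Interpolation in \eqref{eq:W} gives
$[DW_Q]_{C^\alpha}\leq e^{Cn^2}N_n^{1+\alpha}w_n^{-\alpha}$. Hence, by Lemma \ref{l:ind},
\begin{equation}\label{eq:fn}
\|f_n\|_{L^\infty}\leq Cw_n\,,\qquad\|\nabla f_n\|_{L^\infty}\leq e^{Cn^2}N_nw_n^\alpha\,,\qquad
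[\nabla f_n]_{C^\alpha}\leq e^{Cn^2}N_n^{1+\alpha}\,.
\end{equation}
The last bound holds on the whole torus, since $\nabla f_n$ vanishes on the boundaries of the
squares. As $\beta<\alpha$, we may interpolate again:
\[
\|f_n\|_{C^{1,\beta}}\leq e^{Cn^2}N_n^{1+\beta}\,w_n^{\alpha-\beta}
\leq e^{Cn^2}\,w_n^{2\alpha-1-\beta(2-\alpha)}\,.
\]
The last exponent is positive. So $H_n$ converges in $C^{1,\beta}$ to some $\widetilde H$, and
$\|\widetilde H-H\|_{C^{1,\beta}}\leq\delta$ if $n_0$ is large. The construction depends on
$\alpha$ only through $n_0$. Thus, if $H\in C^{2-}$, the same bounds hold with any
$\alpha'\in[\alpha,1[$ in place of $\alpha$, and $\widetilde H\in C^{2-}$.

We now check that $\widetilde H$ is conjugate to $H$. Since $W_n$ preserves each square of
$\mc S_n$, we have
\[
\sup{\rm dist}(\Theta_n,\Theta_{n-1})\leq e^{Cn^2}w_n\,,\qquad
\sup{\rm dist}(\Theta_n^{-1},\Theta_{n-1}^{-1})\leq2w_n\,.
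\]
So $\Theta_n$ and $\Theta_n^{-1}$ converge uniformly. Their limits are a measure-preserving
homeomorphism $\Theta$ and its inverse, and $\widetilde H=H\circ\Theta$.

The maps $\Theta_n^{-1}$ and $\Theta_{n-1}^{-1}$ differ only on $\Theta_{n-1}(U_n)$, which lies
within distance $e^{Cn^2}w_n$ of $Z(H)$. Therefore the sequence $\Theta_n^{-1}$ is eventually
constant on each compact subset of $\T^2\setminus Z(H)$. On this open set, $\Theta^{-1}$ is thus a
smooth diffeomorphism with Jacobian $1$, and $\nabla\widetilde H\neq0$ on its image. If instead
$z\in Z(H)$, then $\nabla H_n(\Theta_n^{-1}z)=0$ for all $n$, whence
$\nabla\widetilde H(\Theta^{-1}z)=0$. So Definition \ref{d:conj} is satisfied.

\subsection{The vanishing diffusivity limit}

Write $\widetilde Z:=Z(\widetilde H)$. Let us first show that
\begin{equation}\label{eq:Un}
\mathbf 1_{U_n}\longrightarrow\mathbf 1_{\widetilde Z}\qquad\text{in }L^2\,.
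\end{equation}
The set $U_n$ lies within distance $2w_n$ of $\Theta_{n-1}^{-1}(Z(H))$, hence within distance
$o(1)$ of the closed set $\widetilde Z$. So $|U_n\setminus\widetilde Z|\to0$. On the other hand,
for $l<n$ we have $w_n\leq\eps_lw_l$, so the squares of the $n$-th grid which meet $F_l$ have total
area at most $6\eps_l$. Consequently
\[
|U_n|\geq|Z(H_{n-1})|-6\sum_{l\geq\sqrt n}\eps_l=|\widetilde Z|-o(1)\,,
\]
and \eqref{eq:Un} follows.

Let $\theta^\ka$ solve \eqref{eq:AD} with $v=\nabla^\perp\widetilde H$ and $\theta_0\in L^\infty$.
For small $\ka$, choose $n$ such that $w_{n+2}<\sqrt\ka\leq w_{n+1}$. The squares of $\mc S_l$
avoid $F_n$ for $n<l\leq n^2$. So, by \eqref{eq:fn}, we have $|\widetilde H-H_n|\leq Cw_{n^2}$ on
$F_n$. We apply Corollary \ref{c:flux} to $\mc S_n$, with $G=H_{n-1}$ and $\omega=Cw_{n^2}$. The
factor in parentheses in \eqref{eq:flux} is at most
\[
\frac1n+Cn\,\frac{w_{n+1}}{w_n}+Cn\,\frac{w_{n^2}}{w_n\,w_{n+2}}\,,
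\]
which tends to $0$. By \eqref{eq:Un} and Remark \ref{r:flux}, we get
$\theta^\ka(t)\rightharpoonup\theta_0$ in $L^2(\widetilde Z)$ as $\ka\to0$, for every $t$.

The family $\theta^\ka$ is bounded in $L^\infty$ and weakly equicontinuous in time. So every
sequence $\ka\to0$ has a subsequence along which $\theta^\ka(t)$ converges weakly, for all $t$, to
a bounded weak solution of \eqref{eq:T}. We have just seen that this solution is frozen. By
Proposition \ref{p:frozen}, it is unique and has constant $L^2$ norm. Lemma \ref{l:weak} then
gives strong convergence of the whole family, and $D_\ka(T)\to0$ for all $T$. This proves Theorem
\ref{th:removal}.\qed

\section{A flow which passes through its critical set}\label{s:flat}

Here we construct $\Phi$ and prove Theorem \ref{th:flat}, except for the conjugacy with $H^\sharp$,
which is checked in Section \ref{s:all}. The aim is to obtain an area-preserving homeomorphism
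whose second component is $C^{2-}$, with zero gradient on a set of positive measure.

\subsection{The building block}

\begin{lemma}\label{l:block}
Let $\eps=1/m$. Let $\lambda\geq m$ be an integer, let $\mu$ be a positive multiple of $m^2$, and
set $\rho:=1/(\lambda\mu)$. There are a smooth diffeomorphism $\Psi=(\Psi_1,\Psi_2)$ of $\Q$, with
Jacobian $1$ and equal to the identity outside $(1-\eps)\Q$, and a family of squares of side $\rho$
in $(1-6\eps)\Q$ with disjoint interiors, called \emph{children}, such that:
\begin{itemize}
\item[(i)] $\|D^j\Psi\|_{L^\infty}\leq A(\eps)\lambda^j$ for $j=1,2$;
\item[(ii)] on each child, $D\Psi=\begin{pmatrix}1&\lambda\\-1/\lambda&0\end{pmatrix}$;
\item[(iii)] if $|c|\leq1/2-4\eps$, there are at least $(1-17\eps)\mu$ children in which
$\{\Psi_2=c\}$ is a vertical segment at distance at most $(1/2-4\eps)\rho$ from the centre.
\end{itemize}
\end{lemma}

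\begin{proof}
Let $p:=\eps/\lambda$. Choose a smooth $1$-periodic function $q_0$ with $|q_0|\leq1$,
$|q_0^{(j)}|\leq C_j\eps^{-j}$, and $q_0(t)=t$ for $|t|\leq(1-\eps)/2$. Set
$q(y):=\eps\,q_0(y/p)$. Choose also a smooth function $\zeta$, supported in $(1-\eps)\Q$ and equal
to $1$ on $(1-2\eps)\Q$, with $|D^j\zeta|\leq C_j\eps^{-j}$.

Let $\phi^1_s$ and $\phi^2_s$ be the flows of $\nabla^\perp K_1$ and $\nabla^\perp K_2$, where
$K_1:=\zeta y$ and $K_2:=\zeta x^2/2$. Define
\[
\Psi(z):=\phi^2_{1/\lambda}\Big(\phi^1_{q(K_1(z))}(z)\Big).
\]
The inner map is the time-one map of a Hamiltonian which is a function of $K_1$. So $\Psi$ is a
diffeomorphism with Jacobian $1$, equal to the identity outside $(1-\eps)\Q$. Both flows are used
for times at most $\eps$, and $|D^2K_i|\leq C\eps^{-2}$. Gr\"onwall's lemma and the chain rule give
(i).

On $(1-6\eps)\Q$ the cut-off plays no role, and
$\Psi(x,y)=\big(x+q(y),\,y-(x+q(y))/\lambda\big)$. In the part of this square which lies in the
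strip $S_j:=\{|y-jp|\leq(1-\eps)p/2\}$, $j\in\Z$, the formula becomes
\[
\Psi(x,y)=\big(x+\lambda(y-jp),\ jp-x/\lambda\big)\,.
\]
The height of $S_j$ is $\rho$ times the integer $(1-\eps)\eps\mu$. We tile $S_j$ by squares of side
$\rho$ whose vertical edges are at $x\in(j\eps+\Z)\rho$. The children are the tiles contained in
$(1-6\eps)\Q$. Then (ii) holds.

Let $|c|\leq1/2-4\eps$. The equation $jp-x/\lambda=c$ has the solution $x_j:=j\eps-\lambda c$. The
integers $j$ with $|x_j|\leq1/2-4\eps$ are consecutive, and their number is between $m-8$ and $m$.
For such $j$, the strip $S_j$ lies within distance $1/\lambda\leq\eps$ of the line $y=c$. So all
tiles of $S_j$ which meet $\{x=x_j\}$ are children. Since $\eps/\rho$ is an integer, the distance
from $x_j$ to their vertical edges is
\[
\rho\;{\rm dist}\big(\lambda c/\rho+j/m,\ \Z\big)\,.
\]
It is smaller than $4\eps\rho$ for at most $8$ of these $j$. Each of the remaining ones provides
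$(1-\eps)\eps\mu$ children as in (iii), and $(m-16)(1-\eps)\eps\mu\geq(1-17\eps)\mu$.
\end{proof}

\subsection{Iteration in the unit square}\label{ss:iter}

For $n\geq100$, we set
\[
\eps_n:=n^{-2},\quad\lambda_n:=2^{n^4},\quad\mu_n:=n^{n^3},\qquad
\Lambda_n:=\prod_{l=100}^{n-1}\lambda_l\,,\quad\tau_n:=\prod_{l=100}^{n-1}\frac1{\mu_l}\,,\quad
r_n:=\frac{\tau_n}{\Lambda_n}\,.
\]
Thus $r_{n+1}=r_n/(\lambda_n\mu_n)$. What matters is the following ordering, as $n\to+\infty$:
\begin{equation}\label{eq:scales}
\log A(\eps_n)\asymp n^2,\qquad\log\lambda_n\asymp n^4,\qquad\log\frac1{\tau_n}\asymp n^4\log n\,,
\qquad\log\Lambda_n\asymp n^5.
\end{equation}
Let $\Psi^n$ be given by Lemma \ref{l:block}, with parameters $(\eps_n,\lambda_n,\mu_n)$.

We define by induction smooth diffeomorphisms $\Phi_n=(X_n,Y_n)$ of $\Q$ with Jacobian $1$, and
families $\mc Q_n$ of squares of side $r_n$, called \emph{cells}. Each $Q\in\mc Q_n$ comes with a
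direct similarity $R_Q:\Q\to Q$ such that
\begin{equation}\label{eq:affine}
D(\Phi_n\circ R_Q)\equiv r_n\begin{pmatrix}\Lambda_n&b_Q\\0&1/\Lambda_n\end{pmatrix}
\qquad\text{for some constant }|b_Q|\leq\Lambda_n\,.
\end{equation}
We start from $\Phi_{100}={\rm Id}$ and $\mc Q_{100}=\{\Q\}$. Given $\Phi_n$, we put
\[
\Phi_{n+1}:=\Phi_n\circ R_Q\circ\Psi^n\circ R_Q^{-1}\quad\text{on each }Q\in\mc Q_n\,,\qquad
\Phi_{n+1}:=\Phi_n\quad\text{elsewhere}.
\]
The cells of $\mc Q_{n+1}$ are the images of the children under the maps $R_Q$. Their similarities
include one more quarter turn. Then \eqref{eq:affine} propagates, because
\[
\begin{pmatrix}\Lambda&b\\0&1/\Lambda\end{pmatrix}
\begin{pmatrix}1&\lambda\\-1/\lambda&0\end{pmatrix}
\begin{pmatrix}0&-1\\1&0\end{pmatrix}
=\begin{pmatrix}\Lambda\lambda&b/\lambda-\Lambda\\0&1/(\Lambda\lambda)\end{pmatrix}.
\]
From \eqref{eq:affine} and Lemma \ref{l:block}(i), we get by induction
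\begin{equation}\label{eq:Lip}
\|D\Phi_n\|_{L^\infty}\leq e^{Cn^2}\Lambda_n\,.
\end{equation}
Let $E_n$ be the union of the cells of $\mc Q_n$, and let $E:=\bigcap_nE_n$.

\begin{prop}\label{p:Phi}
The maps $\Phi_n$ converge uniformly to a measure-preserving homeomorphism $\Phi=(X,Y)$ of $\Q$,
equal to the identity near $\partial\Q$. Moreover:
\begin{itemize}
\item[(i)] $\Phi=\Phi_n$ outside $E_n$, and $\Phi(Q)=\Phi_n(Q)$ for all $Q\in\mc Q_n$;
\item[(ii)] $Y\in C^{2-}(\Q)$, and the critical set of $Y$ is $E$;
\item[(iii)] if $|c|\leq3/8$, the set $\{x:(x,c)\in\Phi(E)\}$ has measure at least $1/2$.
\end{itemize}
\end{prop}

\begin{proof}
For $l\geq n$, we have $\Phi_l=\Phi_n$ outside $E_n$, and $\Phi_l(Q)=\Phi_n(Q)$ for $Q\in\mc Q_n$.
The diameters of $Q$ and $\Phi_n(Q)$ are $O(r_n)$ and $O(\tau_n)$. So $\Phi_n$ and $\Phi_n^{-1}$
are uniformly Cauchy. This proves the first assertion and (i).

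The function $Y_{n+1}-Y_n$ is supported in the interiors of the cells of $\mc Q_n$. On such a cell,
it equals $(r_n/\Lambda_n)\,(\Psi^n_2-y)\circ R_Q^{-1}$. Hence
\[
\|\nabla(Y_{n+1}-Y_n)\|_{L^\infty}\leq e^{Cn^2}\frac{\lambda_n}{\Lambda_n}=\Lambda_n^{-1+o(1)},
\qquad
\|\nabla^2(Y_{n+1}-Y_n)\|_{L^\infty}\leq e^{Cn^2}\frac{\lambda_n^2}{\tau_n}=\Lambda_n^{o(1)},
\]
by \eqref{eq:scales}. By interpolation, $Y_n\to Y$ in $C^{1,\alpha}$ for all $\alpha<1$. On $E$ we
have $|\nabla Y_n|=1/\Lambda_n\to0$. Outside $E$, the map $\Phi$ is smooth with Jacobian $1$, so
$\nabla Y\neq0$. This is (ii).

For (iii), call $Q\in\mc Q_n$ \emph{good} if $\{Y_n=c\}\cap Q$ is a segment at distance at most
$(1/2-4\eps_n)r_n$ from the centre of $Q$. The cell $\Q$ is good. By Lemma \ref{l:block}(iii), each
good cell of $\mc Q_n$ contains at least $(1-17\eps_n)\mu_n$ good cells of $\mc Q_{n+1}$. Since
$\prod_{n\geq100}(1-17\eps_n)\geq1/2$, there are at least $1/(2\tau_n)$ good cells in $\mc Q_n$. By
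\eqref{eq:affine}, the image of each of them meets the line $\{y=c\}$ in a segment of length
$\Lambda_nr_n=\tau_n$, and these segments do not overlap. So the decreasing compact sets
$\Phi(E_n)\cap\{y=c\}$ have length at least $1/2$, and so does their intersection.
\end{proof}

\subsection{The stream function on the torus}\label{ss:torus}

Let $\Gamma:=\{y\in\frac12\Z\}$ be the critical set of $g(y)$. For $k\geq2$ and $s=2^{-k}$,
consider the row of squares
\[
\big([s,2s]+4is\big)\times[s/2,3s/2]\,,\qquad i\in\Z\,.
\]
We add the mirror images of these rows with respect to $y=1/4$; the row $k=2$ is its own image. We
then add the translates of all rows by $(0,1/2)$. We call the resulting squares \emph{boxes}.

The boxes have disjoint interiors. Indeed, only consecutive rows overlap in height, and their
projections on the $x$-axis do not overlap. The boxes accumulate only on $\Gamma$, and
$|g'|\leq Cs$ on a box of side $s$.

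In each box we place a copy of the previous construction, conjugated by the dilation and
translation which map $\Q$ onto the box. Outside the boxes, we extend all maps by the identity.
From now on, $\Phi_n=(X_n,Y_n)$ and $\Phi=(X,Y)$ denote the resulting measure-preserving
homeomorphisms of $\T^2$. Likewise, $\mc Q_n$, $E_n$ and $E$ refer to all boxes together. Rescaling
does not change first derivatives, so \eqref{eq:Lip} remains true. By \eqref{eq:affine}, for all
$Q\in\mc Q_n$ we have
\begin{equation}\label{eq:cell}
|D\Phi_n|\leq C\Lambda_n\ \text{ and }\ |\nabla Y_n|=\frac1{\Lambda_n}\ \text{ on }Q\,,\qquad\quad
\mathop{\rm osc}_QY_n\leq\frac{r_n}{\Lambda_n}\,.
\end{equation}

Set $H^\flat:=g\circ Y$. The difference $H^\flat-g(y)$ is a sum of functions supported in the
interiors of the boxes. On a box of side $s$, we have $\nabla H^\flat=g'(Y)\nabla Y$, with
$|g'(Y)|\leq Cs$, $|\nabla Y|\leq C$ and $[\nabla Y]_{C^\alpha}\leq C_\alpha s^{-\alpha}$. So the
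boxes of side $s$ contribute $O(s^{1-\alpha})$ in $C^{1,\alpha}(\T^2)$. Summing over $s$, we get
\[
H^\flat\in C^{2-}(\T^2)\qquad\text{and}\qquad Z(H^\flat)=E\cup\Gamma\,.
\]
The same argument shows that $g\circ Y_n\in C^1(\T^2)$.

The boxes have been arranged so that the following holds.

\begin{lemma}\label{l:rigid}
Let $f\in L^2(\T^2)$. Assume that $f\circ\Sigma_{-t}=f$ a.e.\ on $\Phi(E)$, for every $t\in[0,1]$.
Then $f$ depends on $y$ only.
\end{lemma}

\begin{proof}
Let $E^c:=\{x:(x,c)\in\Phi(E)\}$. By Fubini's theorem, for a.e.\ $c$ and a.e.\ $x\in E^c$, the
function $f(\cdot,c)$ is a.e.\ constant on the arc $I_x:=\{x-tg'(c):0\leq t\leq1\}$.

Fix such a $c\notin\frac12\Z$, and let $d:={\rm dist}(c,\frac12\Z)$. There is $s=2^{-k}$, $k\geq2$,
with $5s/8\leq d\leq11s/8$. So the line $y=c$ passes within distance $3s/8$ of the centres of a
row of boxes of side $s$. By Proposition \ref{p:Phi}(iii), the set $E^c$ has positive measure in
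each of these boxes. Choose one admissible point $x$ in each of them. Consecutive points are at
distance at most $5s$, whereas $|g'(c)|\geq8\pi d>15s$. Hence consecutive arcs $I_x$ overlap, and
they cover the circle.
\end{proof}

\subsection{The selected solution}

Let $\mc F$ be the space of functions $F\in C^\infty(\T^2)$ which vanish near $\Gamma$. It is dense
in $L^2$. For $F\in\mc F$, the function
\[
\varphi_n(t):=F\circ\Sigma_{-t}\circ\Phi_n
\]
is smooth, since it vanishes near $\Gamma$. As $\Phi_n$ has Jacobian $1$, it solves
$\partial_t\varphi_n+\{\varphi_n,g\circ Y_n\}=0$. By Proposition \ref{p:Phi}(i) and
\eqref{eq:cell}, the difference $H^\flat-g\circ Y_n$ is supported in $E_n$ and is
$O(r_n/\Lambda_n)$. Therefore, on $[0,T]$ and with constants depending on $F$ and $T$,
\[
\|(H^\flat-g\circ Y_n)\nabla\varphi_n\|_{L^2}\leq Cr_n\,,\qquad
\|\nabla\varphi_n\|_{L^2}\leq e^{Cn^2}\Lambda_n\,.
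\]
For small $\ka$, choose $n$ such that $r_{n-1}\leq\sqrt\ka<r_{n-2}$. The right-hand side in Lemma
\ref{l:dual} is then at most
\[
C\|\theta_0\|_{L^2}\left(\frac{r_n}{r_{n-1}}+e^{Cn^2}\,\tau_{n-2}\,\lambda_{n-2}\,\lambda_{n-1}
\right),
\]
which tends to $0$ by \eqref{eq:scales}. Since $\Phi_n\to\Phi$ uniformly, we obtain
\[
\int\theta^\ka(t)\;F\circ\Sigma_{-t}\circ\Phi\longrightarrow\int\theta_0\;F\circ\Phi
\qquad\text{for all }F\in\mc F\,.
\]
All the maps involved preserve the measure. So this means that
$\theta^\ka(t)\rightharpoonup\theta_0\circ\Phi^{-1}\circ\Sigma_{-t}\circ\Phi$, and the limit has
the same norm as $\theta_0$. Lemma \ref{l:weak} gives strong convergence and the absence of an
anomaly. The last assertion of Theorem \ref{th:flat} is Lemma \ref{l:rigid}, applied to
$f=\theta_0\circ\Phi^{-1}$.

\section{Anomalous dissipation of all non-steady data}\label{s:all}

We finally prove Theorem \ref{th:all}, by twisting all the cells of the previous construction.

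\subsection{The twisted stream function}

For each $Q\in\mc Q_n$, let $W_Q$ be the twist with parameters $(\eps_n,N_n)$, where now
\[
N_n:=2^{n^3}/\tau_n\,.
\]
The annulus $\mc A_Q$ lies outside $(1-\eps_n)Q$. Hence all the annuli are disjoint from each other
and from $E$, and $\Phi=\Phi_{n+1}=\Phi_n$ on $\mc A_Q$.

Let $\Theta$ be equal to $W_Q$ on each $\mc A_Q$, and to the identity elsewhere. Let $\Theta_n$ be
defined in the same way, using only the cells of $\mc Q_l$ with $l<n$. Then $\Theta_n\to\Theta$ and
$\Theta_n^{-1}\to\Theta^{-1}$ uniformly. So $\Theta$ is a measure-preserving homeomorphism. It
preserves each cell and fixes every point of $E\cup\Gamma$. Outside this set, it is smooth with
Jacobian $1$. We define
\[
\Phi^\sharp=(X^\sharp,Y^\sharp):=\Phi\circ\Theta\,,\qquad
H^\sharp:=g\circ Y^\sharp=H^\flat\circ\Theta\,.
\]

To check the regularity of $H^\sharp$, rescale a box to $\Q$. The function
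$Y\circ\Theta_{n+1}-Y\circ\Theta_n$ equals $Y_n\circ W_Q-Y_n$ on each $Q\in\mc Q_n$, and it vanishes
elsewhere. By \eqref{eq:W} and \eqref{eq:affine}, its first and second derivatives are bounded by
\[
e^{Cn^2}N_n/\Lambda_n=\Lambda_n^{-1+o(1)}\qquad\text{and}\qquad
e^{Cn^2}N_n^2/\tau_n=\Lambda_n^{o(1)}
\]
respectively, and its gradient vanishes on $E$. Summing over $n$, we see that $Y^\sharp$ is
$C^{2-}$ on the box, with critical set $E$. The argument of Subsection \ref{ss:torus} then gives
$H^\sharp\in C^{2-}(\T^2)$ and $Z(H^\sharp)=E\cup\Gamma$. In particular, $H^\sharp$ and $H^\flat$
are conjugate, which completes the proof of Theorem \ref{th:flat}.

\subsection{Proof of Theorem \ref{th:all}}

Let $v=\nabla^\perp H^\sharp$ and $T=1$. Suppose first that $\theta_0=f\circ Y^\sharp$, with $f$
smooth and zero near $\frac12\Z$. Then $\theta_0$ is a $C^1$ steady state. Lemma \ref{l:dual}, with
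$H'=H^\sharp$ and $\varphi=\theta_0$, gives $\int\theta^\ka(1)\,\theta_0\to\|\theta_0\|_{L^2}^2$.
By \eqref{eq:energy}, this implies $D_\ka(1)\to0$. By density, all functions $f\circ Y^\sharp$ with
$f\in L^2(\T)$ are steady states, and none of them is anomalous.

Conversely, let $\theta_0\in L^2$ be a datum which is not anomalous on $[0,1]$. In particular,
\begin{equation}\label{eq:hyp}
D_{\ka_n}(1)\longrightarrow0\,,\qquad\text{where}\qquad\ka_n:=\eps_n\,r_n^2\,.
\end{equation}
We show in three steps that $\theta_0$ is a function of $Y^\sharp$.

\subsubsection*{Step 1: the scalar is transported through the critical set.}

For $F\in\mc F$, we set
\[
H'_n:=g\circ Y_{n+1}\circ\Theta_n\,,\qquad
\varphi_n(t):=F\circ\Sigma_{-t}\circ\Phi_{n+1}\circ\Theta_n\,.
\]
As before, $H'_n$ is $C^1$, and $\varphi_n$ is a smooth solution of
$\partial_t\varphi_n+\{\varphi_n,H'_n\}=0$. The difference $H^\sharp-H'_n$ vanishes outside two
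regions, on both of which $\Theta_n$ is the identity. We estimate it there by \eqref{eq:cell}.
\begin{itemize}
\item The annuli $\mc A_Q$, $Q\in\mc Q_n$, have total area at most $\eps_n$. On them,
$|H^\sharp-H'_n|\leq Cr_n/\Lambda_n$ and $|\nabla\varphi_n|\leq C\Lambda_n$.
\item On $E_{n+1}$, we have $|H^\sharp-H'_n|\leq Cr_{n+1}/\Lambda_{n+1}$ and
$|\nabla\varphi_n|\leq C\Lambda_{n+1}$.
\end{itemize}
Consequently, with $C$ independent of $n$,
\begin{equation}\label{eq:s1}
\|(H^\sharp-H'_n)\nabla\varphi_n\|_{L^2}\leq C\big(r_n\sqrt{\eps_n}+r_{n+1}\big)
\leq C\sqrt{\ka_n}\,.
\end{equation}
Next, on the annuli of the cells of $\mc Q_l$, $l<n$, estimates \eqref{eq:W} and \eqref{eq:cell}
give
\[
|\nabla\varphi_n|\leq e^{Cl^2}N_l\Lambda_l=e^{Cl^2}\,2^{l^3}/r_l\,.
\]
Outside these annuli we use \eqref{eq:Lip}. Since $\sqrt{\ka_n}\leq r_n$, we find
\begin{equation}\label{eq:s2}
\sqrt{\ka_n}\,\|\nabla\varphi_n\|_{L^\infty}\leq
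e^{Cn^2}\left(2^{n^3}\frac{r_n}{r_{n-1}}+\tau_n\lambda_n\right)\longrightarrow0\,,
\end{equation}
by \eqref{eq:scales} and the bound $r_n/r_{n-1}\leq1/\lambda_{n-1}$.

We insert \eqref{eq:s1} and \eqref{eq:s2} in Lemma \ref{l:dual}. The right-hand side is at most
$C\sqrt{D_{\ka_n}(1)}$, which tends to $0$ by \eqref{eq:hyp}. As
$\Phi_{n+1}\circ\Theta_n\to\Phi^\sharp$ uniformly, we conclude that, for all $t\in[0,1]$,
\begin{equation}\label{eq:move}
\theta^{\ka_n}(t)\rightharpoonup\theta_0\circ(\Phi^\sharp)^{-1}\circ\Sigma_{-t}\circ\Phi^\sharp
\qquad\text{in }L^2(\T^2)\,.
\end{equation}

\subsubsection*{Step 2: the scalar does not change on the critical set.}

Fix a box $B$, of side $s$. We apply Corollary \ref{c:flux} to the cells of $\mc Q_n$ contained in
$B$, which have side $r=sr_n$. We take $G=g\circ Y_n$, so that $\omega=0$ and
$\eta\leq C/\Lambda_n$. Then $\eta/N_n\leq C\,2^{-n^3}r_n$, and for $\ka=\ka_n$ the right-hand side
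of \eqref{eq:flux} is at most
\[
C\left(n\,A(\eps_n)\,2^{-n^3}+\frac1s\right)\sqrt{D_{\ka_n}(1)}\,.
\]
This tends to $0$, again by \eqref{eq:hyp}. The sets $E_n\cap B$ decrease to $E\cap B$. So Remark
\ref{r:flux} gives, for all $t\in[0,1]$,
\begin{equation}\label{eq:stay}
\theta^{\ka_n}(t)\rightharpoonup\theta_0\qquad\text{in }L^2(E\cap B)\,.
\end{equation}

\subsubsection*{Step 3: conclusion.}

Let $f:=\theta_0\circ(\Phi^\sharp)^{-1}$. Since $\Theta$ fixes $E$, we have
$\Phi^\sharp(E)=\Phi(E)$. Comparing \eqref{eq:move} with \eqref{eq:stay} in every box, we get
$f\circ\Sigma_{-t}=f$ a.e.\ on $\Phi(E)$, for all $t\in[0,1]$. By Lemma \ref{l:rigid}, the function
$f$ depends on $y$ only. In other words, $\theta_0$ is a function of $Y^\sharp$, and Theorem
\ref{th:all} is proved.\qed

\end{document}
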